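\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Two-User Gaussian Interference Channels with Local Views:\\ On the Optimal Gap for TDM-Dominating Policies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kao and Sabharwal found the TDM-dominating capacity regions of the two-user linear deterministic interference channel for seven local views of the channel state. Their bounds on the gap to the Gaussian regions can grow linearly in $g$, the strength in bits of the strongest link.

We determine the order of the true worst-case gap for every view. It is $\Theta(\sqrt g)$ when each transmitter misses only one cross gain, $2\log g+O(\log\log g)$ when it misses only the other direct gain, and exactly $\log 3$ for the other four views. Thus a universal gap exists for precisely those local views that contain at most two gains. When the outgoing cross gain is the missing one, we find the worst gap for each pair of direct gains up to an absolute factor. It is governed by rational approximation of the ratio of the two log-SNRs.
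\end{abstract}

\section{Introduction}

The capacity region of the two-user Gaussian interference channel (GIC) is well approximated when both transmitters know the channel. A simple Han--Kobayashi (HK) code \cite{HK} comes within one bit of it \cite{ETW}, and the linear deterministic interference channel (LDIC) reproduces it to within a universal constant \cite{ADT,BT}.

In a distributed network, each transmitter knows only some of the gains. Kao and Sabharwal \cite{KS} studied seven such \emph{local views}. They asked which rates can be reached by a policy that never does worse than time-division multiplexing (TDM), and answered this for the LDIC. Their main Gaussian theorem \cite[Thm.~9]{KS} bounds the gap between the two models. For Views 1, 3 and 5 the bound depends on the state, and it can be as large as the capacities themselves. It is natural to ask whether a universal constant would do.

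We show that it would for Views 4--7, where we find the best constant, and that it would not for Views 1--3, where we find the exact order of growth. Two effects are responsible. First, power control gives the GIC a fraction of a bit more than the TDM baseline. A policy can collect this surplus from many states and spend it in one, which yields gains of order $\sqrt{\log\mathrm{SNR}}$ where the LDIC allows none. Second, protecting the baseline exactly can force a transmitter to keep its private signal far below the noise floor. This costs rate of order $\log\log\mathrm{SNR}$. It also shows that the gaps stated in \cite{KS} for Views 1 and 2 do not hold in the achievability direction.

Section~\ref{sec:rel} discusses earlier work and Section~\ref{sec:pre} fixes the model. Section~\ref{sec:bounds} develops the inner and outer bounds. The results are stated in Section~\ref{sec:res} and proved view by view in the Appendix.

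\section{Related Work}\label{sec:rel}

Sum rates under local views were studied in \cite{ALS,AAS}, and local delayed knowledge in \cite{VC}. The formulation used here and the idea of chaining bounds over states that a transmitter cannot distinguish are from \cite{KS}. We know of no later improvement of its Gaussian gaps.

Multilevel superposition and the matching genie come from the work of Raja, Prabhakaran and Viswanath on the compound GIC \cite{RPV}, with the non-unique decoding of \cite{CMGE}. View 5 is a compound channel, and \cite{KS} already points to \cite{RPV} for a smaller gap in that case. Our contribution there is the optimal constant.

Cycle conditions for systems of difference constraints were applied to interference networks in \cite{GNAJ}. We use the I-MMSE relation \cite{GSV}. The cost of protecting another receiver appears in related forms in \cite{BS,PW}. Sensitivity to rationality is known for the gains of channels with three or more users \cite{EO}. Here it occurs with two users and concerns the exponents.

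\section{Preliminaries}\label{sec:pre}

\subsection{Channel Models}
Logarithms are binary. The GIC is
\[
Y_a=h_{aa}X_a+h_{ba}X_b+Z_a,\qquad Y_b=h_{bb}X_b+h_{ab}X_a+Z_b,
\]
with circularly symmetric unit-variance noise and input power at most $1$, averaged over the block. The associated LDIC has gains $g_{ij}=\lfloor\log|h_{ij}|^2\rfloor^+$. Its inputs are columns of bits, and Receiver $j$ sees the modulo-2 sum of the top $g_{ij}$ bits of each input $i$, aligned at the bottom. We write
\[
(A,B,p,q)=(g_{aa},g_{bb},g_{ab},g_{ba}),\qquad (S_a,S_b,T_a,T_b)=(|h_{aa}|^2,|h_{bb}|^2,|h_{ab}|^2,|h_{ba}|^2),
\]
and $C_i=\log(1+S_i)$. Then $2^A-1\le S_a<2^{A+1}$, and likewise for the other links. In particular $A\le C_a<A+\log3$.

\subsection{Local Views and Policies}
Table~\ref{tab} lists the gains known to Transmitter $a$ in each view. Exchanging $a$ and $b$ gives those known to Transmitter $b$. Receivers know the state. A \emph{policy} assigns to each value of a transmitter's view a rate $r_i$ and, for each $n$, a distribution of $X_i^n$. The two inputs are independent. As in \cite{KS}, achievability is expressed through mutual information. We require
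\[
\liminf_{n\to\infty}\tfrac1nI(X_i^n;Y_i^n)\ge r_i\qquad\text{in every state, for }i=a,b.
\]
A policy is \emph{TDM-dominating} if there are $\tau_a,\tau_b\ge0$ with $\tau_a+\tau_b=1$ such that, in every state, $r_i\ge\tau_iC_i$ (GIC) or $r_i\ge\tau_ig_{ii}$ (LDIC). The \emph{TDM-dominating capacity region} at a state is the closure of the set of nonnegative pairs dominated by the rates of such an achievable policy at that state.

States with different values of the commonly known gains do not constrain one another. We therefore design policies for one value of these gains and use TDM elsewhere. For the same reason, letting $\tau$ depend on these gains does not change the regions.

\subsection{Deterministic Regions and the Gap}
Throughout, $\xi$ and $\eta$ range over $\{0,1\}$, and
\begin{equation}\label{psi}
\psi(z)=\max\{\tau_bz,-\tau_az\},\qquad\text{so that}\qquad \max\{\alpha,\beta\}=\tau_a\alpha+\tau_b\beta+\psi(\alpha-\beta).
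\end{equation}
We use two results of \cite[Thms.~5, 7, 8]{KS}. In Views 3--7 the LDIC region is the TDM triangle with vertices $(0,0)$, $(A,0)$, $(0,B)$. In View 2 it is the union over $\tau$ of the sets
\begin{equation}\label{ld2}
r_a\le\tau_aA+\min_{\xi,\eta}\psi(A-\xi p-\eta q),\qquad r_b\le\tau_bB+\min_{\xi,\eta}\psi(\xi p+\eta q-B).
\end{equation}

Fix View $k$ and a Gaussian state. The \emph{excess} $E_k$ is the least $\Delta\ge0$ such that $((r_a-\Delta)^+,(r_b-\Delta)^+)$ lies in the LDIC region whenever $(r_a,r_b)$ lies in the GIC region. The \emph{deficit} $D_k$ is defined with the two regions exchanged. The per-user gap is $\max\{E_k,D_k\}$. Let $\Delta_k(g)$ be its supremum over all states with $A,B,p,q\le g$.

\section{Bounding Techniques}\label{sec:bounds}

In Views 1 and 2, inner and outer bounds take a common form. Let $\rho_a,u$ be real functions of the view of Transmitter $a$, and $\rho_b,v$ real functions of the view of Transmitter $b$. For a function $w$, let $\Sigma(w)$ denote the system
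\begin{equation}\label{sys}
\rho_a-\xi u+\eta v\le w(A-\xi p-\eta q),\qquad \rho_b+\xi u-\eta v\le w(\xi p+\eta q-B),
\end{equation}
imposed for all states and all $\xi,\eta$. Here $\rho_i$ is a gain over TDM, and $u,v$ are offsets of the common rates.

\subsection{Inner Bounds}

\begin{lemma}[Superposition]\label{sup}
In Views 1--3, let each transmitter attach to each of its views a rate $r$, residual powers $1=P(0)\ge P(1)\ge\cdots\to0$, and cumulative rates $0=R(0)\le R(1)\le\cdots$ that are eventually equal to $r$. Suppose that in each state there is an index $d$ with
\begin{equation}\label{supc}
r_a-R_a(x)+R_b(d)-R_b(y)\le\log\frac{1+S_aP_a(x)+T_bP_b(y)}{1+T_bP_b(d)}
\end{equation}
whenever $R_a(x)<r_a$ and $y\le d$, and likewise at Receiver $b$. Then the rates are achievable.
\end{lemma}
\begin{proof}
Use Gaussian superposition codes whose layer $x$ has power $P(x-1)-P(x)$ and rate $R(x)-R(x-1)$. Receiver $a$ decodes its own message jointly with the first $d$ interfering layers, which need not be decoded correctly. Consider a wrong candidate that agrees with the truth in exactly the first $x$ desired and $y$ interfering layers. The packing lemma excludes it if (\ref{supc}) is strict, and scaling all rates by $1-\epsilon$ makes it strict. For finitely many views, the union bound and Fano's inequality then give codebooks that work in all the resulting states.

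To pass to all views, fix the commonly known gains. Each view then contains one more complex number, and these two numbers vary independently and determine the state. For each transmitter choose a sequence of (view, rate) pairs that is dense among all its pairs. For $n\ge n_j$, the first $j$ pairs of both sequences have codebooks whose normalized mutual informations fall short of the rates by at most $1/j$. Take $n_j$ increasing. For $n_j\le n<n_{j+1}$, let every view use the codebook of the nearest of these $j$ pairs.

It remains to show that $\frac1nI(X_a^n;Y_a^n)$ is continuous in the gains, uniformly in $n$ and the codebooks. It is a difference of two terms of the form $\frac1nI(V;V+Z^n)$. If $\mathbb E\|W\|^2\le n\epsilon^2$, split $Z^n=Z_1+Z_2$ with variances $1-\epsilon$ and $\epsilon$. Then
\[
I(V+W;V+W+Z^n)\le I(V;V+Z_1)+I(W;W+Z_2)\le I(V;V+Z^n)+n\log\tfrac{1+\epsilon}{1-\epsilon}.\qedhere
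\]
\end{proof}

When the powers follow the LDIC levels, we use the bound
\begin{equation}\label{lev}
\log\frac{1+S_a2^{-x}+T_b2^{-y}}{1+T_b2^{-q}}\ge\max\{A-x,q-y\}-\log3\qquad(x,y\ge0).
\end{equation}
A policy that loses $\log 3$ bits everywhere need not dominate TDM. Part (b) of the next lemma avoids this loss by matching the private powers to $\tau$.

\begin{lemma}[Two-Layer Codes]\label{hk}
Consider View 1 or 2.
\begin{enumerate}
\item[(a)] If $\Sigma(\psi)$ holds and $r_i=\tau_ig_{ii}+\rho_i\ge0$, then the rates $r_i$ are achievable in the LDIC and the rates $(r_i-\log3)^+$ are achievable in the GIC.
\item[(b)] Let $0<\tau_a<1$ and $\kappa=2+2\log(1/\min\{\tau_a,\tau_b\})$. If $\Sigma((\psi-\kappa)^+)$ holds with $\rho_i\ge0$, then the rates $\tau_iC_i+\rho_i$ are achievable in the GIC.
\end{enumerate}
\end{lemma}
\begin{proof}
With private powers $2^{-x},2^{-y}$ and common rates $c_a,c_b$, condition (\ref{supc}) reads
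\begin{equation}\label{two}
r_a-\xi c_a+\eta c_b\le M_{\xi\eta}:=\log\frac{1+S_a2^{-\xi x}+T_b2^{-(1-\eta)y}}{1+T_b2^{-y}}.
\end{equation}
Real solutions $c_i$ suffice, because they can be replaced by $\min\{c_i^+,r_i\}$. Indeed, raising $c_b$ to $0$ is harmless since $M_{\xi1}\ge M_{\xi0}$, and lowering $c_a$ to $r_a$ removes the conditions with $\xi=1$. Take $c_a=\tau_ax+u$ and $c_b=\tau_by+v$. By symmetry we check only Receiver $a$.

For (a) take $(x,y)=(p,q)$ and use (\ref{psi}) and (\ref{lev}). In the LDIC, use uniform bits and let the common layer consist of the levels seen by the other receiver. The same argument then applies with $M_{\xi\eta}=\max\{A-\xi p,\eta q\}$.

For (b) take $x=(\log(T_a\tau_b/\tau_a))^+$ and $y=(\log(T_b\tau_a/\tau_b))^+$. Put $\alpha=C_a-\xi x$, $\beta=\eta y$ and $\ell=\log(1+S_a2^{-\xi x})\ge\alpha^+$. The point $y$ minimizes the convex function $\varphi(z)=\tau_bz+\log(1+T_b2^{-z})$ over $z\ge0$. Hence
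\[
M_{\xi\eta}=\tau_a\ell+\tau_b\beta+\varphi(y-\beta+\ell)-\varphi(y)\ge\tau_a\alpha+\tau_b\beta .
\]
Let $K=\log(1/\min\{\tau_a,\tau_b\})$. The denominator in (\ref{two}) is at most $1/\tau_a$, so $M_{\xi\eta}\ge\alpha^+-K$. If $\beta>0$, the numerator is at least $T_b=2^\beta\tau_b/\tau_a$, so $M_{\xi\eta}\ge\beta-K$. Therefore
\[
M_{\xi\eta}-\tau_a\alpha-\tau_b\beta\ge(\psi(\alpha-\beta)-K)^+.
\]
One of $x-p$ and $y-q$ lies in $[0,K+1]$ and the other in $[-K,1]$. So $\alpha-\beta$ is within $K+2$ of $A-\xi p-\eta q$. Since $\psi$ is 1-Lipschitz, (\ref{two}) follows.
\end{proof}

\begin{lemma}[Power Control]\label{mix}
In View 1 or 3, fix direct gains with $A,B\ge1$. Suppose the rates $(g_{ii}/2+\rho_i-\log3)^+$ are achievable in the GIC, with $\rho_i\ge-\frac12$ in every state. Then so are the TDM-dominating rates $C_i/2+(2\rho_i+1)/18$.
\end{lemma}
\begin{proof}
Since $S_i\ge2$, TDM with equal slots and power $2$ achieves $\frac12\log(1+2S_i)\ge C_i/2+\frac12\log\frac53$. Use it for $8/9$ of the block and the given policy for the rest. As $g_{ii}>C_i-\log3$, the rate is at least $C_i/2+\rho_i/9+\frac49\log\frac53-\frac16\log3$. The last two terms add up to more than $1/18$.
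\end{proof}

\subsection{Outer Bounds}
Given an achievable Gaussian policy, attach to each view the functions
\[
f(\gamma)=\lim_n\tfrac1nI(X^n;\sqrt\gamma X^n+Z^n),\qquad F(x)=f(2^x-1),
\]
where all limits are taken along one free ultrafilter. In the LDIC, let $F(x)$ be the limiting normalized entropy of the top $x$ levels. Put $s=\log5$.

\begin{lemma}[Genie]\label{genie}
The function $f$ is nondecreasing and concave, $f(0)=0$, and $F$ is 1-Lipschitz. For each $T$, the function $\sigma\mapsto f(T/\sigma)+\log\sigma$ is concave. In every state $r_a\le f_a(S_a)$, and
\begin{align}
r_a+f_b(T_b)&\le f_a(\gamma)+f_b(\gamma')+\log\Big(1+\frac{S_a}{1+\gamma}+\frac{T_b}{1+\gamma'}\Big),&&\gamma,\gamma'\ge0,\label{g1}\\
r_a+F_b(q)\le r_a+f_b(T_b)&\le F_a(x)+F_b(y)+\max\{A-x,q-y,0\}+s,&&x,y\ge0.\label{g2}
\end{align}
The same bounds hold with the users exchanged.
\end{lemma}
\begin{proof}
Work at finite $n$ and then pass to the limit. By \cite{GSV}, $f'(\gamma)=\mmse(\gamma)\log e$, where $\mmse(\gamma)$ is the per-letter minimum mean-square error of $X^n$ given $\sqrt\gamma X^n+Z^n$. It is nonincreasing and at most $1/(1+\gamma)$, which gives the first sentence. Up to a constant, $f(T/\sigma)+\log\sigma$ equals $\frac1nh(\sqrt TX^n+\sqrt\sigma Z^n)$. Its increment over $[\sigma,\sigma+\epsilon]$ is $\frac1nI(Z';\sqrt TX^n+\sqrt\sigma Z^n+\sqrt\epsilon Z')$, with $Z'$ an independent copy of $Z^n$. By data processing this is nonincreasing in $\sigma$, which proves concavity.

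Revealing $X_b^n$ to Receiver $a$ gives $r_a\le f_a(S_a)$. Now reveal instead independent noisy observations of the two inputs at SNRs $\gamma$ and $\gamma'$. The inputs remain conditionally independent, so the Gaussian maximum-entropy bound gives
\begin{equation}\label{g0}
\tfrac1nI(X_a^n,X_b^n;Y_a^n)\le f_a(\gamma)+f_b(\gamma')+\log\big(1+S_a\mmse_a(\gamma)+T_b\mmse_b(\gamma')\big).
\end{equation}
The left side equals $\frac1nI(X_a^n;Y_a^n)+f_b(T_b)$. This proves (\ref{g1}). Then (\ref{g2}) follows from $S_a<2^{A+1}$ and $2^q-1\le T_b<2^{q+1}$.
\end{proof}

In the LDIC, the inequality between the outer terms of (\ref{g2}) holds for integers $x,y$ with $0$ in place of $s$. Indeed, once the top $x$ and $y$ levels of the inputs are known, at most $\max\{A-x,q-y,0\}$ output levels are undetermined.

Now put $\rho_i=r_i-\tau_ig_{ii}$, $u=F_a(p)-\tau_ap$ and $v=F_b(q)-\tau_bq$. Taking $(x,y)=(\xi p,(1-\eta)q)$ in (\ref{g2}) shows that
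\begin{equation}\label{nec}
\text{a TDM-dominating policy satisfies $\rho_i\ge0$, and $\Sigma(\psi)$ in the LDIC or $\Sigma(\psi+s)$ in the GIC.}
\end{equation}

\section{Results for the Gaussian IC}\label{sec:res}

\subsection{Main Result}

\begin{theorem}[Optimal Gaps for the Seven Local Views]\label{main}
As $g\to\infty$,
\[
\Delta_1(g)=\Theta(\sqrt g),\qquad \Delta_2(g)=2\log g+O(\log\log g),\qquad \Delta_3(g)=\Theta(\sqrt g).
\]
For $k=4,5,6,7$ and every $g\ge0$, $\Delta_k(g)=\log3$.
\end{theorem}

\begin{table}[ht]\centering
\begin{tabular}{|c|c|c|c|}\hline
View & Known to Transmitter $a$ & Worst case of the gap stated in \cite{KS} & $\Delta_k(g)$\\\hline\hline
1 & $h_{aa},h_{ab},h_{bb}$ & $\Theta(g)$ & $\Theta(\sqrt g)$\\
2 & $h_{aa},h_{ab},h_{ba}$ & $2\log6+\log3+4$ & $(2+o(1))\log g$\\
3 & $h_{aa},h_{ba},h_{bb}$ & $\Theta(g)$ & $\Theta(\sqrt g)$\\
4 & $h_{aa},h_{ab}$ & $\log6$ & $\log3$\\
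5 & $h_{aa},h_{bb}$ & $\Theta(g)$ & $\log3$\\
6 & $h_{aa},h_{ba}$ & $\log6$ & $\log3$\\
7 & $h_{aa}$ & $\log6$ & $\log3$\\\hline
\end{tabular}
\caption{The seven views and their worst-case per-user gaps.}\label{tab}
\end{table}

\subsection{Approximate Capacity in Each State}
Theorem~\ref{main} follows from bounds for individual states. In Views 1, 3 and 5 we assume without loss of generality that $\delta=A-B\ge0$. Define
\[
\mu=\min\{\delta,B/\delta\},\qquad L=1+\mu,\qquad \lambda=\min\big\{l+m+|lA-mB|:\ l,m\in\mathbb Z_{\ge0},\ (l,m)\ne(0,0)\big\},
\]
with $\mu=0$ if $\delta=0$. All implied constants are absolute.

\begin{theorem}[View 1]\label{t1}
(a) In every state $E_1\le(2\mu+7)\log5$. If $B\ge1$, $\delta$ divides $B$ and $(p,q)=(B,0)$, then $E_1\ge L/36$.

(b) In every state $D_1=O(L\log(2+\delta/L))$. There are states with $\mu\le2$ and $B\to\infty$ in which $D_1\ge\frac12\log B-O(\log\log B)$.
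\end{theorem}

\begin{theorem}[View 2]\label{t2}
In every state $E_2\le\log15$ and $D_2\le2\log(2+p+q)+3$. There are states with $A,B,p,q\le g$ in which $D_2\ge2\log g-O(\log\log g)$.
\end{theorem}

The gaps stated in \cite[Thm.~9]{KS} stay bounded along both families of states with large deficit. The discrepancy arises in the inner bound of \cite{KS}, which subtracts four bits from every LDIC rate. The resulting policy is achievable, but it need not be TDM-dominating.

\begin{theorem}[View 3]\label{t3}
In every state $D_3=0$ and $E_3\le\lambda\log5$. Moreover,
\begin{equation}\label{e3}
E_3\le(l+m-1)\log5+|lA-mB|\qquad\text{for all integers }l,m\ge1.
\end{equation}
If $B\ge1$ and $p=q=0$, then $E_3\ge\lambda/18$.
\end{theorem}

The choice $l=\lcm(A,B)/A$, $m=\lcm(A,B)/B$ in (\ref{e3}) gives the bound of \cite{KS} with $\log5$ in place of $\log6$. The lower bound shows that View 3, which is useless in the LDIC, can beat TDM by an unbounded amount in the GIC.

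\begin{theorem}[Views 4--7]\label{t4}
For $k=4,5,6,7$, in every state $D_k=0$ and $E_k\le\log3$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
For $A\ge1$, Dirichlet's approximation theorem gives $1\le m\le\sqrt A$ and $0\le l\le m$ with $|l-mB/A|\le1/\sqrt A$. Hence $\lambda\le3\sqrt A$. Also $\mu\le\sqrt B$ and $L\delta\le A$, so $L\log(2+\delta/L)\le L+2\sqrt{L\delta}\le1+3\sqrt A$. Conversely, take $(A,B)=(j^2+j,j^2)$. Then $\delta=\mu=j$ divides $B$. Also $\lambda\ge j$, because $lA-mB$ is a multiple of $j$ and vanishes only when $j$ divides $l$. This settles Views 1 and 3.

View 2 is Theorem~\ref{t2}. For Views 4--7, let $S_a\uparrow2$ with all other gains zero. The LDIC region is $\{(0,0)\}$ while $C_a\to\log3$, so the constant in Theorem~\ref{t4} cannot be lowered.
\end{proof}

\subsection{Generalized Degrees of Freedom}
The generalized degrees of freedom (GDoF) were obtained in \cite{KS} for rational exponents. A sublinear gap removes this restriction.

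\begin{corollary}[Real Exponents]
Let $S_a\to\infty$, with $S_b=S_a^\alpha$ for some $0<\alpha\le1$, and with $T_a,T_b$ arbitrary fixed real powers of $S_a$. In Views 3--7 the GDoF region is $\{d_a,d_b\ge0: d_a+d_b\le1\}$. In View 3, the supremum of the gap over the cross gains stays bounded if and only if $\alpha$ is rational. It is $\Theta(\sqrt{\log S_a})$ if $\alpha$ is badly approximable.
\end{corollary}
\begin{proof}
The first claim holds because the gap is $o(\log S_a)$. For the others, $|lA-mB|$ is within $l+m$ of $|l-m\alpha|\log S_a$. So $\lambda$ is within a factor $2$ of $\min(l+m+|l-m\alpha|\log S_a)$. This minimum is bounded exactly when $\alpha$ is rational, and it is $\Omega(\sqrt{\log S_a})$ when $|l-m\alpha|\ge c/m$ for all $m\ge1$ and all $l$.
\end{proof}

\section{Summary}
Under the TDM criterion, the LDIC approximates the GIC to within $\log3$ bits when each transmitter knows at most two gains. With three known gains the worst-case gap is unbounded, and we determined its order in each case. The leading constants of the two square-root laws remain open, as does the exact order of the View 1 gap at each individual state.

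\appendix

\subsection{Proof for View 1}
Fix the direct gains and a target state with cross gains $(p_0,q_0)$. Index views by the integers $p$ and $q$. When applying (\ref{nec}) to the GIC, choose one Gaussian view for each integer, using the target views for $p_0$ and $q_0$. Lowering $\rho_a$ or $\rho_b$ preserves (\ref{sys}). We may therefore set them to zero away from the target views, and we write $\rho_a,\rho_b\ge0$ for the two remaining values.

\subsubsection*{Cycles}
Form a graph with vertices $o$, $a_p$, $b_q$ for $p,q\ge0$, carrying potentials $0$, $u(p)$, $v(q)$. The first inequality of (\ref{sys}) is an edge from $a_p$ (or from $o$ if $\xi=0$) to $b_q$ (or to $o$ if $\eta=0$). The second is an edge in the opposite direction. Call the right side of an inequality its \emph{weight} and the $\rho$ term its \emph{load}. Each inequality says that the potential rises along its edge by at most weight minus load. Potentials exist if and only if every simple cycle has weight at least its load. Necessity follows by summing. For sufficiency take shortest-path distances from $o$, which are finite because every vertex has edges to and from $o$.

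We need three facts. First, the cycles $o\to b_B\to o$ and $o\to a_B\to o$ give
\begin{equation}\label{small}
\rho_a,\rho_b\le w(\delta)+w(0).
\end{equation}
For $w=\psi$ the right side is $\tau_b\delta$. Second, loaded edges leave only $o$, $a_{p_0}$ and $b_{q_0}$, so a simple cycle has at most three of them. Third, suppose a simple cycle has length $\ell$, with $\ell_1$ edges of the first kind and $\ell_2$ of the second. The kinds alternate except at $o$, so $\ell_2\le\ell_1+1$. The arguments of $w$ add up to $\ell_1A-\ell_2B$, since every $p$ and $q$ cancels. As $\psi(z)\ge\tau_bz$,
\begin{equation}\label{long}
\text{the $\psi$-weight of the cycle is at least }\tau_b\big((\ell-1)\delta/2-B\big).
\end{equation}
We call $a_p\to b_{A-p}\to a_{p-\delta}$, for $\delta\le p\le A$, a \emph{descent}. It has $\psi$-weight zero.

\subsubsection*{Upper Bound on the Excess}
A Gaussian policy satisfies $\Sigma(\psi+s)$, so $\rho_i\le\tau_b\delta+2s$. If $\mu=\delta$, comparison with TDM proves the claim. Otherwise replace each $\rho_i$ by $(\rho_i-(2\mu+7)s)^+\le\tau_b\delta$. Cycles with $\ell\le2\mu+7$ now have $\psi$-weight at least their load. By (\ref{long}), longer cycles have $\psi$-weight at least $3\tau_b\delta$, which covers any load. So $\Sigma(\psi)$ is solvable and Lemma~\ref{hk}(a) applies.

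\subsubsection*{Lower Bound on the Excess}
Let $\delta$ divide $B\ge1$, and let $(p_0,q_0)=(B,0)$. Go from $o$ to $a_B$, descend to $a_\delta$, and return by $a_\delta\to b_B\to o$. This cycle has $\psi$-weight zero and carries both loads. Hence the LDIC region is the TDM triangle.

Now take $\tau_a=\tau_b=\frac12$, so that $\psi(z)=|z|/2$. Define
\[
u_0(z)=-\frac{\mu\min\{z^+,B\}}{2B},\qquad u(z)=\max\Big\{u_0(z),-\frac{|A-z|}2\Big\},\qquad v(q)=u(B-q)\ \ (q\ge1),\qquad v(0)=0.
\]
Both $u_0$ and $u$ are nonpositive and $\frac12$-Lipschitz. They agree on $z\le B$ because $\mu\le\delta$. Set $\rho_a=-\frac12$ for all views, $\rho_b=\mu/2$ for $q=0$, and $\rho_b=0$ otherwise. The second inequality of $\Sigma(\psi)$ follows from the Lipschitz property, $u(0)=0$ and $u(B)=-\mu/2$. The first is immediate unless $\xi=\eta=1$ and $q\ge1$. In that case $\mu\delta\le B$ gives
\[
v(q)=u_0(B-q)\le u_0(A-q)+\tfrac12\le u(p)+\tfrac12|A-p-q|+\tfrac12 .
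\]
Lemmas~\ref{hk}(a) and~\ref{mix} give a TDM-dominating Gaussian policy with $r_a\ge A/2$ and $r_b\ge B/2+L/18$ at the target. Thus $E_1(1/A+1/B)\ge L/(18B)$, and so $E_1\ge L/36$.

\subsubsection*{Upper Bound on the Deficit}
Start from a solution of $\Sigma(\psi)$. By (\ref{small}), Gaussian TDM loses at most $\tau_b\delta$. We may therefore assume $\delta>2L$, which forces $L=1+B/\delta$, and also $\tau_b\ge L/\delta$.

Suppose first that $\tau_a\ge L/\delta$, so that $\kappa\le2+2\log(\delta/L)$. If $\tau_b\delta\le4\kappa$, use TDM. Otherwise replace $\rho_i$ by $(\rho_i-14\kappa L)^+$ and take $w=(\psi-\kappa)^+$. Cycles with $\ell\le14L$ have $w$-weight at least their load. By (\ref{long}), longer cycles have $w$-weight at least $\tau_b(\ell\delta/4-\delta/2-B)\ge3\tau_b\delta$. Lemma~\ref{hk}(b) now gives a loss of at most $14\kappa L$.

Suppose next that $\tau_a<L/\delta$. Put $\Gamma=\min\{\delta,(p_0-B)^++(\delta-p_0)^+\}$. We claim that
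\begin{equation}\label{corner}
\rho_a\le\Gamma+2L,\qquad\rho_b\le L.
\end{equation}
If $\Gamma=\delta$, the first bound follows from (\ref{small}). Otherwise $p_0<A$, and we build a closed walk through $a_{p_0}$.
\begin{itemize}
\item If $p_0\ge B$, go directly from $o$ to $a_{p_0}$. If not, enter at the $p\in(B-\delta,B]$ congruent to $p_0$ modulo $\delta$ and descend. The weight is at most $(p_0-B)^++\tau_a\delta$.
\item Descend from $a_{p_0}$ while $p\ge2\delta$, and then take $a_p\to b_B\to o$. The weight is $\psi(\delta-p)\le(\delta-p_0)^++\tau_a\delta$.
\end{itemize}
This bounds $\rho_a$. If $B\ge\delta$, the edge $o\to a_B$ followed by the same return route gives $\rho_b\le\tau_a\delta$. If $B<\delta$, the loop at $o$ gives $\rho_b\le\tau_aB$. This proves (\ref{corner}).

Now set $\tau_a'=\max\{\tau_a,1/(2+B)\}\le\frac12$ and $\tau_b'=1-\tau_a'$, and define $\kappa$ and $w=(\psi-\kappa)^+$ using $\tau'$. Let $\omega(z)=(\tau_b'z-\kappa)^+\le w(z)$. Take
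\[
v(q)=-\omega(q-B),\qquad u(p_0)=\omega(p_0-B),\qquad u(p)=0\ \ (p\ne p_0),
\]
with new target gains $(\tau_b'\Gamma-3\kappa)^+$ for $a$ and $0$ for $b$. The second inequality of $\Sigma(w)$ holds because $\omega$ is nondecreasing, vanishes on $z\le0$, and is superadditive on $z\ge0$. The first holds because $\xi u-\eta v+w(A-\xi p-\eta q)$ is nonnegative, and at $p=p_0$ is at least
\[
\tau_b'\big[\xi(p_0-B)^++(\delta-\xi p_0)^+\big]-3\kappa\ge\tau_b'\Gamma-3\kappa.
\]
Lemma~\ref{hk}(b) gives $r_b\ge\tau_bB-1$. Since $\Gamma\le\delta\le A$, it also gives $r_a\ge\tau_a'A+\tau_b'\Gamma-3\kappa\ge\tau_aA+\Gamma-L-3\kappa$. By (\ref{corner}) the loss is at most $3L+3\kappa$. Finally, $2+B\le L\delta$ gives $\kappa\le2+4\log L+2\log(\delta/L)$, as required.

\subsubsection*{Lower Bound on the Deficit}
Let $B$ be large, $t=\lceil\log B\rceil$ and $\delta=B-3t$. Take $S_a=2^A$, $S_b=T_b=2^B$ and $T_a=1$. The LDIC region contains $(\delta,B)$, by Lemma~\ref{hk}(a) with $\tau_a=0$, $u=0$, $v(q)=-(q-B)^+$ and target gains $(\delta,0)$.

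Consider a TDM-dominating Gaussian policy with $r_b\ge B-t$ at this state. The cycle $o\to a_B\to b_\delta\to o$ gives $\rho_b\le3t\tau_a+3s$, that is, $r_b\le B-\tau_a\delta+3s$. Hence $\tau_a=O(t/B)$. Let $a',b'$ be views whose outgoing squared gain is $\gamma=2^{B-t}-1$. Apply (\ref{g1}) at both receivers of the state $(a',b')$, and at Receiver $b$ with $b'$ and the target view of $a$:
\begin{align*}
\tau_bB+f_{a'}(\gamma)&\le\log(2^B+2^{B-t})\le B+2/B,\\
\tau_aA+f_{b'}(\gamma)&\le f_{a'}(\gamma)+\log(2^{B-t}+2^{B-2t})\le f_{a'}(\gamma)+B-t+2/B,\\
\tau_bB+f_a(1)&\le f_{b'}(\gamma)+\log(2+2^t)\le f_{b'}(\gamma)+t+3/B.
\end{align*}
Adding gives $f_a(1)\le\epsilon:=3t\tau_a+7/B=O(t^2/B)$. By concavity $f_a(1/\epsilon)\le1$. At the target $r_b\le f_b(T_b)$, so (\ref{g1}) yields
\[
r_a+r_b\le1+\log(1+\epsilon2^A+2^B)\le A-\log B+O(\log\log B).
\]
The point $(\delta,B)$ has sum $A$, so one user loses at least $\frac12\log B-O(\log\log B)$. If $r_b<B-t$, User $b$ already loses $t$. \qed

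\subsection{Proof for View 2}

\subsubsection*{Upper Bounds}
Take a TDM-dominating Gaussian policy and fix a view of $a$. It is compatible with every $S_b$. For $S_b=2^p-1$, (\ref{g1}) at Receiver $b$ gives $\tau_bp+F_a(p)\le\log(2^p+T_a)\le p+\log3$, so $u\le\log3$. The view of $b$ with $S_b=2^q-1$ has $\tau_bq\le r_b\le F_b(q)$, so $v\ge0$. Applying (\ref{nec}) to this pair of views gives $\rho_a\le\psi(A-\xi p-\eta q)+\log15$. User $b$ is symmetric, and (\ref{ld2}) gives $E_2\le\log15$.

For the deficit, move $\tau_a$ by at most $1/(2+p+q)$ so that both $\tau_i$ are at least this value. Since $\tau_aA+\psi(A-z)=(A-z)^++\tau_az$, and similarly for $b$, the bounds in (\ref{ld2}) change by at most $1$. Lemma~\ref{hk}(b) with $u=v=0$ loses at most a further $\kappa\le2+2\log(2+p+q)$.

\subsubsection*{Lower Bound}
Let $g$ be a large integer and $t=\lceil\log g\rceil$. Take $S_a=2^{2t}$, $T_a=1$ and $S_b=T_b=2^g$. By (\ref{ld2}) with $\tau_a=2t/g$, the LDIC region contains $(2t,g-2t)$. It suffices to show that a TDM-dominating Gaussian policy with $r_b\ge g-4t$ at this state has $r_a=O(\log t)$.

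Every view of $b$ is compatible with $S_a=2^{g-t}-1$. So (\ref{g1}) gives, for every such view,
\begin{equation}\label{v2a}
\tau_a(g-t)+f_b(T_b)\le\log(2^{g-t}+2^g)\le g+2/g.
\end{equation}
At the target $r_b\le f_b(T_b)$, whence $\tau_a=O(t/g)$. Put $\epsilon=2t\tau_a+2/g=O(t^2/g)$.

The target view of $a$ is compatible with $S_b=2^t-1$. There (\ref{g1}) at Receiver $b$ gives $\tau_bt+f_a(1)\le\log(2^t+1)$. Thus $f_a(1)\le\epsilon$, and by concavity $f_a(1/\epsilon)\le1$.

It is also compatible with a view $b'$ whose direct squared gain is $2^{g+t}$. This view has $f_{b'}(2^{g+t})\ge\tau_b(g+t)$. Together with (\ref{v2a}), this shows that the concave function $\phi(\sigma)=f_{b'}(T_b/\sigma)+\log\sigma$ satisfies $\phi(1)-\phi(2^{-t})\le\epsilon$. Its slope beyond $1$ is therefore at most $2\epsilon$, so $\phi(1/\epsilon)\le\phi(1)+2$. That is,
\[
f_{b'}(\epsilon T_b)\le f_{b'}(T_b)+2+\log\epsilon.
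\]
Apply (\ref{g1}) to $b'$ and the target view of $a$, with $\gamma=1/\epsilon$ and $\gamma'=\epsilon T_b$. We obtain $r_a\le3+\log(\epsilon+\epsilon^2S_a+1)=O(\log t)$. \qed

\subsection{Proof for View 3}
The deficit is zero because Gaussian TDM covers the LDIC triangle. Fix the direct gains.

\subsubsection*{Outer Bound}
For a TDM-dominating Gaussian policy and integers $z\ge0$, define
\[
\Phi(z)=\sup F_a(z)-\tau_az,\qquad\Phi(-z)=\sup F_b(z)-\tau_bz,
\]
where the suprema are over views. Then $\Phi(0)=0$ and $\Phi$ is 1-Lipschitz on $\mathbb Z$. We claim that
\begin{equation}\label{step}
\Phi(z-A)\le\Phi(z)+s\quad(z\le A),\qquad\Phi(z+B)\le\Phi(z)+s\quad(z\ge-B).
\end{equation}
Every view of $b$ is compatible with $q=A-z$. If $z\ge0$, (\ref{g2}) with $(x,y)=(z,0)$ gives $\tau_aA+F_b(q)\le F_a(z)+q+s$. If $z<0$, the choice $(0,-z)$ gives $\tau_aA+F_b(q)\le F_b(-z)+A+s$. Taking suprema proves the first inequality, and the second is symmetric.

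Any prescribed numbers of steps $-A$ and $+B$, starting from $0$, can be ordered so that (\ref{step}) applies to each. While both kinds remain, step by $+B$ if $z\le\delta$ and by $-A$ otherwise. This keeps $z$ in $[-B,A]$. The leftover steps are all of one kind and are all allowed. Hence, for $l,m\ge1$,
\[
\Phi(\delta)\le\Phi\big((m-1)B-(l-1)A\big)+|lA-mB|\le(l+m-2)s+|lA-mB|.
\]
Every view of $b$ is compatible with $T_b=S_b$, where (\ref{g2}) gives $\tau_aA+r_b\le F_a(\delta)+B+s$. Every view of $a$ is compatible with $T_a=S_a$, where (\ref{g2}) at Receiver $b$ gives $\tau_bB+r_a\le F_a(\delta)+B+s$. Thus $r_i-\tau_ig_{ii}\le\Phi(\delta)+s$ for both users, which proves (\ref{e3}). It follows that $E_3\le\lambda s$ if $\lambda$ is attained with $l,m\ge1$. Otherwise $\lambda=B+1$, and $r_i\le C_i$ gives $E_3\le B+\log3\le\lambda s$.

\subsubsection*{Achievable Scheme}
Let $B\ge1$ and
\[
N(z)=\tfrac12\min_{l,m\in\mathbb Z_{\ge0}}\big(l+m+|z+lA-mB|\big).
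\]
This function is subadditive and $\frac12$-Lipschitz. It satisfies
\[
N(0)=0,\qquad N(-A),\,N(B)\le\tfrac12,\qquad N(A),\,N(-B)\ge\tfrac12(\lambda-1).
\]
Define nondecreasing profiles $R_a(x)=x/2+N(x)$ and $R_b(y)=y/2+N(-y)$. In View 3, Transmitter $a$ knows $q$ and Transmitter $b$ knows $p$, so we may set
\[
\rho_a=N(A-q)-N(-q),\qquad\rho_b=N(p-B)-N(p).
\]
Both are at least $-\frac12$ by subadditivity. For all $x,y\ge0$,
\begin{align*}
R_a(x)+R_b(y)-R_b(q)+\max\{A-x,q-y\}&=\tfrac A2+N(x)+N(-y)+\tfrac12|A-q-x+y|-N(-q)\\
&\ge\tfrac A2+\rho_a,
\end{align*}
and symmetrically at Receiver $b$. Use residual powers $P(x)=2^{-x}$, and truncate each profile at the rate $(g_{ii}/2+\rho_i-\log3)^+$. Truncation does not increase any increment. By (\ref{lev}), Lemma~\ref{sup} applies with $d=q$ at Receiver $a$ and $d=p$ at Receiver $b$. Lemma~\ref{mix} then gives a TDM-dominating policy. At $p=q=0$ its rates are at least $A/2+\lambda/18$ and $B/2+\lambda/18$, so $E_3\ge\lambda/18$. \qed

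\subsection{Proofs for Views 4--7}
As in View 3, the deficits are zero.

\subsubsection*{Views 4, 6 and 7}
Fix a view of $a$ and take $S_b=2^A-1$, so that $r_b\ge\tau_bA$. In Views 4 and 7, choose $T_b=S_b$ and apply (\ref{g1}) at Receiver $a$. In View 6, choose $T_a=S_a$ and apply it at Receiver $b$. With $\gamma=\gamma'=0$, either choice gives $r_a+r_b\le\log(2^A+S_a)\le A+\log3$. Hence $r_a\le\tau_aA+\log3$. User $b$ is symmetric.

\subsubsection*{View 5}
Here the codes do not depend on the cross gains. We have $r_i\le g_{ii}+\log3$, which settles the case $B=0$. For $B\ge1$ it suffices to prove
\begin{equation}\label{v5}
Br_a+Ar_b\le AB+(A+B)\log3.
\end{equation}
This is the sum of the following $A+B$ inequalities, in which all values of $F_a$ and $F_b$ cancel:
\begin{align*}
r_a+F_b(y)&\le F_a(A-y)+y+\log3,&&0\le y<B,\\
r_b+F_a(x)&\le F_b(B-x)+x+\log3,&&1\le x\le B,\\
r_b+F_a(B+j)&\le F_a(j)+B+\log3,&&1\le j\le\delta.
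\end{align*}
The first two lines are (\ref{g1}) with $T_b=2^y-1$ and $T_a=2^x-1$, respectively.

For the third, take $T=T_a=2^{B+j}-1$ and $Q=1+2^{B+1}>1+S_b$, and work at finite $n$. Put $J=\frac1nI(X_a^n,X_b^n;Y_b^n)$ and $\Xi(\gamma)=2^{f_a(\gamma)}$, so that $\Xi'=\Xi\mmse_a$. Inequality (\ref{g0}) at Receiver $b$ gives $2^J\le Q\,\Xi(\gamma)+T\,\Xi'(\gamma)$ for all $\gamma$. In particular $2^J\le Q+T$. Multiply by $e^{Q\gamma/T}$ and integrate over $[0,2^j-1]$. With $\theta=Q(2^j-1)/T$, this yields
\[
2^{F_a(j)}e^\theta\ge1+\frac{2^J}{Q}(e^\theta-1)\ge\frac{2^J}{Q}\Big(e^\theta-\frac{T}{Q+T}\Big).
\]
Hence $J\le F_a(j)+B+\log3$, provided that
\[
\frac{T}{Q+T}\,e^{-\theta}\le1-\frac{Q}{3\cdot2^B}=\frac{1-2^{-B}}3 .
\]
Now $\theta\ge(2+2^{-B})(1-2^{-j})$, and $T<Q$ when $j=1$. For $B=1$ the left side is therefore at most $\max\{\frac12e^{-5/4},e^{-15/8}\}<\frac16$. For $B\ge2$ it is at most $\max\{\frac12e^{-1},e^{-3/2}\}<\frac14$. Since $J=\frac1nI(X_b^n;Y_b^n)+F_a(B+j)$, the third line follows in the limit. This proves (\ref{v5}). \qed

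\begin{thebibliography}{99}
\bibitem{KS} D. T.-H. Kao and A. Sabharwal, ``Two-user interference channels with local views: On capacity regions of TDM-dominating policies,'' arXiv:1110.0886. Statements and theorem numbers refer to the arXiv version.
\bibitem{HK} T. S. Han and K. Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.
\bibitem{ETW} R. Etkin, D. Tse and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{ADT} A. S. Avestimehr, S. Diggavi and D. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{BT} G. Bresler and D. Tse, ``The two-user Gaussian interference channel: A deterministic view,'' arXiv:0807.3222.
\bibitem{ALS} V. Aggarwal, Y. Liu and A. Sabharwal, ``Sum-capacity of interference channels with a local view: Impact of distributed decisions,'' arXiv:0910.3494.
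\bibitem{AAS} V. Aggarwal, A. S. Avestimehr and A. Sabharwal, ``On achieving local view capacity via maximal independent graph scheduling,'' arXiv:1004.5588.
\bibitem{VC} A. Vahid and R. Calderbank, ``Two-user erasure interference channels with local delayed CSIT,'' arXiv:1503.03449.
\bibitem{RPV} A. Raja, V. M. Prabhakaran and P. Viswanath, ``The two user Gaussian compound interference channel,'' arXiv:0801.3112.
\bibitem{CMGE} H.-F. Chong, M. Motani, H. K. Garg and H. El Gamal, ``On the Han--Kobayashi region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{GNAJ} C. Geng, N. Naderializadeh, A. S. Avestimehr and S. A. Jafar, ``On the optimality of treating interference as noise,'' arXiv:1305.4610.
\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
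\bibitem{BS} R. Bustin and S. Shamai, ``MMSE of `bad' codes,'' arXiv:1106.1017.
\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{EO} R. Etkin and E. Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\end{thebibliography}
\end{document}
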